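\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HX}{\mathcal H_X(\omega_0)}

\begin{document}

\title{A short proof of the properness theorem for Mabuchi metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhou proved the existence of Mabuchi metrics on a Fano manifold from
the properness of the modified Ding functional modulo a reductive group of
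automorphisms. We give a short proof of their theorem. On a bundle over
$\mathbb P^1$ the equation becomes an ordinary complex Monge-Amp\`ere
equation, and two steps of the Ricci iteration turn an energy bound into a
$C^{2,\beta}$ bound. The analysis rests on Yau's theorem, its standard a priori
estimates and the positivity of the $\alpha$-invariant.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold with nonzero Futaki invariant has no K\"ahler-Einstein metric,
and one looks for other canonical metrics on it. One candidate is due to
Mabuchi \cite{Ma1}. Let $M$ be a Fano manifold of dimension $n$. For a K\"ahler
form $\omega\in2\pi c_1(M)$, define the Ricci potential $h_\omega$ by
$$\Ric(\omega)-\omega=\ddb h_\omega,\qquad
\int_Me^{h_\omega}\omega^n=V:=\int_M\omega^n.$$
Then $\omega$ is called a \emph{Mabuchi metric} if the $(1,0)$-gradient of
$e^{h_\omega}$ is holomorphic.

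The statement of the theorem involves the extremal vector field of Futaki and
Mabuchi \cite{FM}. Write $\Aut_0(M)=\Aut_r(M)\ltimes R_u$, with $\Aut_r(M)$
reductive and $R_u$ the unipotent radical. The extremal field $X$ is central in
the Lie algebra of $\Aut_r(M)$, and the group $K_X$ generated by
$\mathrm{Im}(X)$ is a circle unless $X=0$ (\cite{FM}; see also
\cite[\S5.1]{Yao}). Fix a $K_X$-invariant K\"ahler form
$\omega_0\in2\pi c_1(M)$, put $h_0=h_{\omega_0}$, and let
$$\HX=\{\phi\in C^\infty(M)\mid \omega_\phi:=\omega_0+\ddb\phi>0,\
\phi\text{ is $K_X$-invariant}\}.$$
For $\phi\in\HX$, the real function $\theta_X(\omega_\phi)$ is determined by
$$i_X\omega_\phi=\sqrt{-1}\bar\partial\theta_X(\omega_\phi),\qquad
\int_M\theta_X(\omega_\phi)\omega_\phi^n=0.$$
One has $\theta_X(\omega_\phi)=\theta_X(\omega_0)+X(\phi)$, and the number
$c_X:=\min_M(1-\theta_X(\omega_\phi))$ does not depend on $\phi$ \cite{FM,Ma2}.
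When $c_X>0$, the metric $\omega_\phi$ determines two probability measures,
$$\MA_X(\phi)=\frac1V(1-\theta_X(\omega_\phi))\omega_\phi^n,\qquad
\mu(\phi)=\frac1Ve^{h_{\omega_\phi}}\omega_\phi^n
=\frac{e^{h_0-\phi}\omega_0^n}{\int_Me^{h_0-\phi}\omega_0^n}.$$
If
\begin{equation}\label{main-eq}
\MA_X(\phi)=\mu(\phi),
\end{equation}
then $e^{h_{\omega_\phi}}=1-\theta_X(\omega_\phi)$, so $\omega_\phi$ is a
Mabuchi metric. This is the Euler-Lagrange equation of the \emph{modified Ding
functional}
$$\mathcal D_X(\phi)=-\int_0^1\!\!\int_M\phi\,\MA_X(s\phi)\,ds
-\log\left(\frac1V\int_Me^{h_0-\phi}\omega_0^n\right).$$

Li and Zhou extended Tian's properness criterion for K\"ahler-Einstein metrics
\cite{Ti2} to this setting. The aim of this paper is a short proof of their
result \cite[Theorem 1.1]{LZ}.

\begin{thm}[Li-Zhou]\label{main}
Let $H^c$ be a reductive subgroup of $\Aut_0(M)$ containing $K_X$. Suppose that
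$c_X>0$ and that $\mathcal D_X$ is proper modulo $H^c$ in the sense of
Definition \ref{proper}. Then \eqref{main-eq} has a solution in $\HX$. In
particular, $M$ carries a Mabuchi metric.
\end{thm}

As in \cite{LZ}, the growth rate in the properness condition is arbitrary. It
is also enough to assume the condition for potentials invariant under a compact
group (Remark \ref{invariant}). This is the form needed for the application to
group compactifications in \cite{LZ}. That application and the converse of
Theorem \ref{main} are separate results, which we do not revisit.

The proof in \cite{LZ} follows a continuity path. It requires a second
continuity method to start the path, weighted Bochner and Poincar\'e
inequalities, and a computation showing that each solution minimizes a modified
Aubin functional on its $H^c$-orbit. The variational method of Berman-Witt
Nystr\"om \cite{BW}, Hisamoto \cite{Hi} and Han-Li \cite{HL} gives existence
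results that also cover general weights and singular varieties. There one
extends $\MA_X$ and the functionals to potentials of finite energy, finds a
minimizer, proves that it is a weak solution, and then proves its regularity.

Our proof has no continuity path and no singular potentials. We iterate the
operator $T$ defined by $\MA_X(T\phi)=\mu(\phi)$. On a bundle over
$\mathbb P^1$ with fibre $M$ this is the equation solved by Yau, so $X$ drops
out of all the estimates. The operator $T$ lowers $\mathcal D_X$ and commutes
with $H^c$. The main point is that $T^2$ maps sets of bounded energy to bounded
sets in $C^{2,\beta}$ (Proposition \ref{two-steps}), so the Arzel\`a-Ascoli
theorem produces a solution. The nonlinear estimates that we quote are listed
in \S\ref{classical}. They hold on every compact K\"ahler manifold.

The ingredients have the following sources. The bundle construction goes back
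to Donaldson \cite{Do} and was applied to weighted Monge-Amp\`ere measures in
\cite[\S2.1]{HL} and \cite{AJL}. For $X=0$, the iteration of $T$ is the Ricci
iteration. Its monotonicity, and the use of the Chern-Lu inequality along it,
are found in Rubinstein's paper \cite{Ru}. Its convergence was proved under a
properness assumption in \cite{BBEGZ}, and modulo automorphisms on
K\"ahler-Einstein manifolds by Darvas and Rubinstein \cite{DR}. The last paper
is the closest to ours, and Lemmas \ref{decrease} and \ref{one-step} follow the
arguments of \cite{Ru,DR}. In \cite{BBEGZ,DR}, however, the limit is first
constructed and identified in the finite energy space. Proposition
\ref{two-steps} makes this step unnecessary. Finally, the estimate in Lemma
\ref{exp} is known (see \cite{GZ,BB}). We derive it in a few lines from an
auxiliary Monge-Amp\`ere equation, in the spirit of \cite{CC,GPT,GP}.

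Section 2 contains the reduction to the unweighted equation, the energy
functionals and the results we quote. Theorem \ref{main} is proved in Section 3.
The bundle is constructed in the appendix.

\section{Preliminaries}

We assume $c_X>0$ for the rest of the paper. For a compact connected K\"ahler
manifold $(Y,\Omega)$ of dimension $m$, we write
$$\mathcal H(\Omega)=\{u\in C^\infty(Y)\mid\Omega_u:=\Omega+\ddb u>0\},\qquad
\MA(u)=\frac{\Omega_u^m}{\int_Y\Omega^m},$$
and $dV_Y=\MA(0)$. By the Calabi-Yau theorem \cite{Yau}, every smooth positive
volume form of mass one equals $\MA(u)$ for a unique $u\in\mathcal H(\Omega)$
with $\sup u=0$.

\subsection{Reduction to an unweighted Monge-Amp\`ere equation}

The factor $1-\theta_X$ can be viewed as one more eigenvalue of a K\"ahler
metric. The precise statement, proved in the appendix, is as follows.

\begin{prop}\label{lift}
There is a compact connected K\"ahler manifold $(Y,\Omega)$ of dimension
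$m=n+1$, with a holomorphic isometric action of $U(2)$, which contains $M$ as a
submanifold meeting every orbit and has the following properties.
\begin{itemize}
\item[(1)] Restriction to $M$ is a bijection from the $U(2)$-invariant smooth
functions on $Y$ to the $K_X$-invariant smooth functions on $M$. We denote
corresponding functions by the same letter.
\item[(2)] For such a function $\phi$, we have $\Omega_\phi>0$ if and only if
$\omega_\phi>0$. In that case, for every invariant smooth function $g$,
$$\frac{\MA(\phi)}{\MA(0)}=\frac{\MA_X(\phi)}{\MA_X(0)},\qquad
\int_Yg\,\MA(\phi)=\int_Mg\,\MA_X(\phi).$$
\end{itemize}
\end{prop}

Thus $\HX$ is the set of $U(2)$-invariant elements of $\mathcal H(\Omega)$.
Regard $F_0=h_0-\log(1-\theta_X(\omega_0))$ as a function on $Y$, so that
$\int_Ye^{F_0}dV_Y=1$, and put
$$\nu(\phi)=\frac{e^{F_0-\phi}dV_Y}{\int_Ye^{F_0-\phi}dV_Y}.$$
By Proposition \ref{lift}, $\nu(\phi)/\MA(0)=\mu(\phi)/\MA_X(0)$. Hence for
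$\phi,\psi\in\HX$,
\begin{equation}\label{T}
\MA_X(\psi)=\mu(\phi)\ \text{ on }M\quad\Longleftrightarrow\quad
\MA(\psi)=\nu(\phi)\ \text{ on }Y.
\end{equation}
Given $\phi\in\HX$, the equation on the right has a unique solution
$\psi\in\mathcal H(\Omega)$ with $\sup\psi=0$. By uniqueness it is
$U(2)$-invariant, so it lies in $\HX$. We denote it by $T\phi$. Note that
$T\phi$ does not change when a constant is added to $\phi$.

\subsection{Energy functionals}

For $u\in\mathcal H(\Omega)$, set
\begin{gather*}
E(u)=\int_0^1\!\!\int_Yu\,\MA(su)\,ds,\\
I(u)=\int_Yu\,(dV_Y-\MA(u)),\qquad J(u)=\int_Yu\,dV_Y-E(u).
\end{gather*}
Integration by parts gives the classical inequalities
\begin{equation}\label{energy}
E(v)-E(u)\geq\int_Y(v-u)\,\MA(v),\qquad 0\leq I\leq(m+1)(I-J);
\end{equation}
see \cite[\S2]{DR} and \cite[Chapter 6]{Ti3}. The modified Aubin functionals of
\cite{Ma2,LZ} are
\begin{align*}
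I_X(\phi)&=V\int_M\phi\,(\MA_X(0)-\MA_X(\phi)),\\
J_X(\phi)&=V\int_0^1\!\!\int_M\phi\,(\MA_X(0)-\MA_X(s\phi))\,ds.
\end{align*}
By Proposition \ref{lift}, on $\HX$ we have
\begin{equation}\label{dictionary}
I_X=VI,\qquad J_X=VJ,\qquad
\mathcal D_X(\phi)=-E(\phi)-\log\int_Ye^{F_0-\phi}dV_Y.
\end{equation}
We measure the failure of \eqref{main-eq} by the relative entropy
\begin{equation}\label{entropy}
\mathcal R(\phi)=\int_M\log\frac{\MA_X(\phi)}{\mu(\phi)}\,\MA_X(\phi)
=\int_Y\log\frac{\MA(\phi)}{\nu(\phi)}\,\MA(\phi).
\end{equation}
By Jensen's inequality, $\mathcal R(\phi)\geq0$, with equality only if
$\MA(\phi)=\nu(\phi)$. The functionals $I_X$, $J_X$, $\mathcal D_X$ and
$\mathcal R$ are unchanged when a constant is added to $\phi$.

By a reductive subgroup $H^c$ we mean the complexification of a compact
subgroup $H$ of $\Aut_0(M)$. For an automorphism $\sigma$, define $\phi_\sigma$
by $\sigma^*\omega_\phi=\omega_0+\ddb\phi_\sigma$ and $\sup\phi_\sigma=0$.

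\begin{lem}\label{equivariance}
Let $H^c$ be a reductive subgroup containing $K_X$. For $\sigma\in H^c$ and
$\phi\in\HX$, we have $\phi_\sigma\in\HX$ and
$$T(\phi_\sigma)=(T\phi)_\sigma,\qquad
\mathcal R(\phi_\sigma)=\mathcal R(\phi).$$
\end{lem}

\begin{proof}
The field $\mathrm{Ad}_\sigma X-X$ lies in the Lie algebra of $H^c$, because
$X$ does. It also lies in the Lie algebra of $R_u$, because the image of $X$ is
central in the Lie algebra of the connected group $\Aut_0(M)/R_u$. But
$H^c\cap R_u$ is a normal unipotent subgroup of a reductive group, so it is
trivial. Hence $\sigma$ preserves $X$. It follows that $\phi_\sigma\in\HX$ and
$\MA_X(\phi_\sigma)=\sigma^*\MA_X(\phi)$. Since also
$\mu(\phi_\sigma)=\sigma^*\mu(\phi)$, both identities follow from the formulas
on $M$ in \eqref{T} and \eqref{entropy}.
\end{proof}

\begin{definition}[\cite{LZ}]\label{proper}
$\mathcal D_X$ is \emph{proper modulo $H^c$} if there is an increasing function
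$f:\mathbb R\to\mathbb R$, bounded from below and tending to $+\infty$ at
$+\infty$, such that for all $\phi\in\HX$,
\begin{equation}\label{proper-ineq}
\mathcal D_X(\phi)\geq
\inf_{\sigma\in H^c}f\big(I_X(\phi_\sigma)-J_X(\phi_\sigma)\big).
\end{equation}
\end{definition}

\subsection{Classical estimates}\label{classical}

Fix $p=2m+1$. Let $u\in\mathcal H(\Omega)$ with $\sup u=0$, and write
$\Omega_u^m=e^F\Omega^m$. We use the following four facts. The constants depend
only on $(Y,\Omega)$ and on the bound $\Lambda$, where it appears.

\begin{itemize}
\item[(a)] \emph{The $\alpha$-invariant} \cite{Ti1}. There are $\alpha\in(0,1)$
and $C$ such that $\int_Ye^{-\alpha u}dV_Y\leq C$. In particular,
$\int_Y(-u)\,dV_Y$ is uniformly bounded.

\item[(b)] \emph{The $C^0$-estimate} \cite{Yau,Bl}. If
$\|e^F\|_{L^p}\leq\Lambda$, then $|u|\leq C$. Since $p>m$, this is given by
Yau's Moser iteration. By \cite{Ko} it holds for every $p>1$.

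\item[(c)] \emph{The Chern-Lu inequality} \cite[Proposition 7.1]{JMR}. If
$\Ric(\Omega_u)\geq-\Lambda\Omega$, then there is $B>0$ such that
$$\triangle_{\Omega_u}\log\tr_{\Omega_u}\Omega\geq-B\,\tr_{\Omega_u}\Omega.$$

\item[(d)] \emph{The Evans-Krylov estimate} \cite{Bl,Wa}. If $|u|\leq\Lambda$,
$\Lambda^{-1}\Omega\leq\Omega_u\leq\Lambda\Omega$ and $\|F\|_{C^1}\leq\Lambda$,
then there are $\beta\in(0,1)$ and $C$ such that $\|u\|_{C^{2,\beta}}\leq C$.
\end{itemize}

\section{Proof of the properness theorem}

All norms in this section are taken on $(Y,\Omega)$. Constants depend only on
$(Y,\Omega)$, on $F_0$ and on the bound $A$ in the statement at hand.

We begin with the monotonicity of $\mathcal D_X$ under $T$.

\begin{lem}\label{decrease}
For every $\phi\in\HX$, we have
$\mathcal D_X(\phi)-\mathcal D_X(T\phi)\geq\mathcal R(T\phi)$.
\end{lem}

\begin{proof}
Add constants to $\phi$ and to $\psi=T\phi$ so that $e^{F_0-\phi}dV_Y$ and
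$e^{F_0-\psi}dV_Y$ have mass one. Then
$\MA(\psi)=\nu(\phi)=e^{\psi-\phi}\nu(\psi)$. By \eqref{dictionary} and
\eqref{energy},
\[
\mathcal D_X(\phi)-\mathcal D_X(\psi)=E(\psi)-E(\phi)
\geq\int_Y(\psi-\phi)\,\MA(\psi)=\mathcal R(\psi).\qedhere
\]
\end{proof}

The next two lemmas are applications of the maximum principle.

\begin{lem}\label{exp}
If $u\in\mathcal H(\Omega)$, $\sup u=0$ and $I(u)\leq A$, then
$\|e^{-u}\|_{L^p}\leq C$.
\end{lem}

\begin{proof}
By (a), the number
$$N:=\int_Y(1-u)\,\MA(u)=1+I(u)+\int_Y(-u)\,dV_Y$$
is bounded. By the Calabi-Yau theorem, there is $v\in\mathcal H(\Omega)$ with
$$\MA(v)=\frac{1-u}{N}\,\MA(u),\qquad\sup v=0.$$
Let $\epsilon=\alpha/p<1$, and let $y$ be a minimum point of $u-\epsilon v$. At
$y$ we have
$\Omega_u\geq\epsilon\Omega_v+(1-\epsilon)\Omega\geq\epsilon\Omega_v$. Taking
determinants gives $1-u(y)\leq N\epsilon^{-m}$. Since $v\leq0$, it follows that
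on all of $Y$,
$$u-\epsilon v\geq u(y)-\epsilon v(y)\geq-N\epsilon^{-m}.$$
Therefore
$\int_Ye^{-pu}dV_Y\leq e^{pN\epsilon^{-m}}\int_Ye^{-\alpha v}dV_Y$, which is
bounded by (a).
\end{proof}

\begin{lem}\label{one-step}
If $\phi\in\HX$, $\sup\phi=0$ and $\|e^{-\phi}\|_{L^p}\leq A$, then
$\psi=T\phi$ satisfies
$$C^{-1}\Omega\leq\Omega_\psi\leq Ce^{-\phi}\Omega,\qquad
\|\psi\|_{C^1}\leq C.$$
\end{lem}

\begin{proof}
We have $\Omega_\psi^m=e^F\Omega^m$, where
\begin{equation}\label{F}
F=F_0-\phi-\log\int_Ye^{F_0-\phi}dV_Y.
\end{equation}
The integral is at least $1$ because $\phi\leq0$. So $e^F\leq Ce^{-\phi}$, and
(b) gives $|\psi|\leq C$.

Since $\ddb\phi>-\Omega$,
$$\Ric(\Omega_\psi)=\Ric(\Omega)-\ddb F_0+\ddb\phi\geq-C\Omega.$$
Put $S=\tr_{\Omega_\psi}\Omega$. Then $\triangle_{\Omega_\psi}\psi=m-S$, and
(c) yields
$$\triangle_{\Omega_\psi}\big(\log S-(B+1)\psi\big)\geq S-(B+1)m.$$
Thus $S\leq(B+1)m$ at a maximum point of $\log S-(B+1)\psi$. As $\psi$ is
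bounded, $S\leq C$ on $Y$. So the eigenvalues of $\Omega_\psi$ with respect to
$\Omega$ are at least $C^{-1}$. Their product is $e^F\leq Ce^{-\phi}$. After
enlarging $C$, each of them is therefore at most $Ce^{-\phi}$.

In particular, $-m<\triangle_\Omega\psi\leq Ce^{-\phi}$, so
$\triangle_\Omega\psi$ is bounded in $L^p$. By the $L^p$-estimate for the
Laplacian, $\psi$ is bounded in $W^{2,p}$. This space embeds in $C^1$ because
$p>2m$.
\end{proof}

\begin{prop}\label{two-steps}
For every $A$ there are $\beta\in(0,1)$ and $C$ such that all $\phi\in\HX$ with
$I(\phi)\leq A$ satisfy
$$\|T^2\phi\|_{C^{2,\beta}}\leq C,\qquad\Omega_{T^2\phi}\geq C^{-1}\Omega.$$
\end{prop}

\begin{proof}
We may assume $\sup\phi=0$. Lemmas \ref{exp} and \ref{one-step} give
$\|T\phi\|_{C^1}\leq C$. Now apply Lemma \ref{one-step} with $T\phi$ in place
of $\phi$. We obtain $|T^2\phi|\leq C$ and
$C^{-1}\Omega\leq\Omega_{T^2\phi}\leq C\Omega$, and this time the function $F$
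in \eqref{F} is bounded in $C^1$. Hence (d) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi_0=0$ and $\phi_{j+1}=T\phi_j$. By Lemma \ref{decrease}, the sequence
$\mathcal D_X(\phi_j)$ is nonincreasing. It starts at $0$, and by
\eqref{proper-ineq} it is bounded from below. Lemma \ref{decrease} then shows
that $\mathcal R(\phi_j)\to0$.

Since $\mathcal D_X(\phi_j)\leq0$, by \eqref{proper-ineq} there are
$\sigma_j\in H^c$ with
$$f\big((I_X-J_X)((\phi_j)_{\sigma_j})\big)\leq1.$$
As $f$ tends to $+\infty$, it follows from \eqref{dictionary} and
\eqref{energy} that $I((\phi_j)_{\sigma_j})$ is bounded. Set
$\psi_j=T^2((\phi_j)_{\sigma_j})$. By Lemma \ref{equivariance},
$\psi_j=(\phi_{j+2})_{\sigma_j}$ and
$$\mathcal R(\psi_j)=\mathcal R(\phi_{j+2})\to0.$$

By Proposition \ref{two-steps} and the Arzel\`a-Ascoli theorem, a subsequence
of $\psi_j$ converges in $C^2(Y)$ to a $U(2)$-invariant function
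$\psi\in C^{2,\beta}(Y)$ with $\Omega_\psi>0$. Along it, the densities of
$\MA(\psi_j)$ and $\nu(\psi_j)$ converge uniformly to the positive densities of
the probability measures $\MA(\psi)$ and $\nu(\psi)$. So the last integral in
\eqref{entropy} vanishes for $\psi$, and $\MA(\psi)=\nu(\psi)$. In other words,
for some constant $c$,
$$(\Omega+\ddb\psi)^m=e^{F_0-\psi+c}\,\Omega^m.$$
This equation has smooth data and is elliptic at the $C^{2,\beta}$ solution
$\psi$, so $\psi$ is smooth by Schauder theory. By Proposition \ref{lift} and
\eqref{T}, its restriction to $M$ lies in $\HX$ and solves \eqref{main-eq}.
\end{proof}

\begin{rem}\label{invariant}
The inequality \eqref{proper-ineq} was used only for the potentials $\phi_j$.
Suppose that $\omega_0$ is invariant under a compact group $K$ with
$K_X\subset K\subset\Aut_0(M)$. By Lemma \ref{equivariance} applied to $K^c$,
every $\phi_j$ is $K$-invariant. Hence Theorem \ref{main} remains true if
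\eqref{proper-ineq} is assumed only for $K$-invariant potentials.
\end{rem}

\section{Appendix: Proof of Proposition \ref{lift}}

We carry out the construction of \cite{Do,HL,AJL} in the case we need. Since
$K_X$ is a circle or trivial, there is $a>0$ such that $Z=-aX$ generates a
holomorphic $\mathbb C^*$-action on $M$, in the sense that
$(Zg)(x)=\frac{\partial}{\partial\lambda}\big|_{\lambda=1}g(\lambda\cdot x)$.
The unit circle acts through $K_X$. Let
$$Y=\big(M\times(\mathbb C^2\setminus\{0\})\big)/\mathbb C^*,\qquad
[x,\lambda w]=[\lambda\cdot x,w].$$
This is a holomorphic fibre bundle over $\mathbb P^1$. We use the chart
$(x,\zeta)\mapsto[x,(1,\zeta)]$ and identify $M$ with the fibre $\zeta=0$.

The group $U(2)$ acts on $Y$ through the variable $w$. It permutes the fibres
transitively, and the stabilizer of the fibre $M$ acts on it as $K_X$. So a
smooth $K_X$-invariant function $\tau$ on $M$ has a unique smooth
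$U(2)$-invariant extension to $Y$, which proves (1). In the same way, a
$K_X$-invariant volume form $\tau$ on $M$ extends to an invariant family of
volume forms on the fibres.

Put $r=(1+|\zeta|^2)^{1/2}$. Then $[x,(1,\zeta)]=[r\cdot x,(1,\zeta)/r]$, and
$(1,\zeta)/r$ is a unit vector. So in both cases the extension is given on the
fibre over $\zeta$ by the pull-back of $\tau$ under $x\mapsto r\cdot x$. This
depends smoothly on $|\zeta|^2$, and $L_Z\tau=L_{\bar Z}\tau$ by
$K_X$-invariance. Therefore it equals
\begin{equation}\label{taylor}
\tau+|\zeta|^2L_Z\tau+O(|\zeta|^4).
\end{equation}

Take first $\tau=e^{h_0}\omega_0^n$. Its extension is a $U(2)$-invariant
Hermitian metric on the relative anticanonical bundle of $Y\to\mathbb P^1$. Let
$\Theta$ be its curvature form. In local holomorphic coordinates $z$ on $M$,
write $\tau=e^{-\rho}dV_z$ with $dV_z$ the Euclidean volume form, so that
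$\omega_0=\ddb\rho$. Then $L_Z\tau=-q\tau$, where $q$ is a global real function,
given locally by
$$q=Z(\rho)-\sum_i\frac{\partial Z^i}{\partial z^i}.$$
By \eqref{taylor}, $\Theta$ has the local potential
$\rho+|\zeta|^2q+O(|\zeta|^4)$. Since $Z$ is holomorphic,
$\sqrt{-1}\bar\partial q=i_Z\omega_0=-a\,i_X\omega_0$. Hence
$q+b=a(1-\theta_X(\omega_0))$ for a real constant $b$. Define
$$\Omega=\Theta+b\,\omega_{FS},$$
where $\omega_{FS}=\ddb\log(1+|\zeta|^2)$ is the Fubini-Study form pulled back
from $\mathbb P^1$. This is a closed real $U(2)$-invariant $(1,1)$-form on $Y$.

Now let $\phi$ be an invariant smooth function. By \eqref{taylor} with
$\tau=\phi$, the form $\Omega_\phi$ has the local potential
$$\rho+\phi+a\big(1-\theta_X(\omega_0)-X(\phi)\big)|\zeta|^2+O(|\zeta|^4).$$
Thus at every point of the fibre $M$,
\begin{equation}\label{block}
\Omega_\phi=\omega_\phi
+a\big(1-\theta_X(\omega_0)-X(\phi)\big)\sqrt{-1}\,d\zeta\wedge d\bar\zeta.
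\end{equation}
If $\omega_\phi>0$, the last coefficient is
$a(1-\theta_X(\omega_\phi))\geq ac_X>0$. By $U(2)$-invariance,
$\Omega_\phi>0$ on $Y$ if and only if $\omega_\phi>0$ on $M$. In particular,
$\Omega$ is K\"ahler.

Finally, for $\phi\in\HX$, \eqref{block} gives
$$\Omega_\phi^m=ma\,(1-\theta_X(\omega_\phi))\,\omega_\phi^n\wedge\omega_{FS}$$
along $M$. This proves the first identity in (2). For an invariant function
$g$, the integral of $g\,\Omega_\phi^m$ along the fibres is a $U(2)$-invariant
$2$-form on $\mathbb P^1$, hence a constant multiple of $\omega_{FS}$.
Evaluating it at $\zeta=0$, we find
$$\int_Yg\,\Omega_\phi^m=2\pi maV\int_Mg\,\MA_X(\phi).$$
Dividing by the same formula with $g=1$ and $\phi=0$ gives the second identity.
\qed

\end{document}
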